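\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ii}{{\mathrm{ii}}}
\newcommand{\nii}{{\mathrm{nii}}}
\newcommand{\gr}[1]{\widehat{#1}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal pairs and joins in the infinite-information degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Igusa proved that there are two infinite-information degrees with no common upper bound. We show that every nonzero degree belongs to such a pair. We also show that the two halves of any weakly $1$-random set form such a pair, even for the non-uniform version of the reducibility. Finally, we determine all the sets above a weakly $1$-random set. Their degrees form an inverted copy of the infinite c.e.\ sets under almost inclusion, so nontrivial joins exist. This answers both of the questions that close Dzhafarov and Igusa's paper.
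\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Any two subsets of $\omega$ can be coded into a single one, provided the decoder may see all of the code. The situation changes when the decoder is shown only some infinite collection of bits, chosen by an adversary. This kind of access is typical of the pigeonhole principle and its relatives in reverse mathematics, and Dzhafarov and Igusa~\cite{DI} made it into a reducibility. A set $B$ is \emph{infinite-information reducible} to a set $A$, written $B \leq_\ii A$, if a single algorithm turns any infinitely many bits of $A$ into infinitely many bits of $B$.

Their main theorem about $\leq_\ii$ is that it has a \emph{maximal pair}, that is, two sets with no common upper bound \cite[Theorem 5.1]{DI}. The proof analyzes reductions along the computable ordinals, and applies to sets that are mutually $\Delta^1_1$-random or mutually $\Delta^1_1$-generic. They asked whether mutual $1$-randomness or $1$-genericity is enough \cite[Question 5.9]{DI}. They also recorded a question of Schweber, whether two incomparable degrees can ever have a join \cite[Question 5.10]{DI}. In this article we answer both questions affirmatively, as consequences of the following results.
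\begin{itemize}
\item If $B_0 \oplus B_1$ is weakly $1$-random (Kurtz random), then $B_0$ and $B_1$ form a maximal pair, even if non-uniform reductions are allowed (Corollary~\ref{C:pairs}).
\item If $B$ is weakly $1$-random, then $B \leq_\ii A$ if and only if $A(n) = B(f(n)) + c(n) \bmod 2$ for some computable $f$ and $c$ with $f$ finite-to-one (Theorem~\ref{T:cone}).
\item Every nonzero infinite-information degree is half of a maximal pair. Its partners form a comeager class of measure $1$ (Theorem~\ref{T:halves}).
\end{itemize}
The second result describes the whole cone above $B$. It shows that any two degrees in this cone either have a join or form a maximal pair, and that the theory of the infinite-information degrees is undecidable. The third is optimal, since the zero degree lies below every other. We do not settle whether every nonzero degree is half of a maximal pair for the non-uniform reducibility.

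The closest work since \cite{DI} that we know of concerns strong reductions between pigeonhole principles; see \cite{DPSW,Patey}, and \cite{Liu-products,CGP} for products. In particular, the proof of \cite[Corollary 6.1.4]{Patey} yields low sets satisfying the conclusion of our Theorem~\ref{T:pairs}, so the existence of a non-uniform maximal pair is implicit in Patey's work. His method, preservation of hyperimmunity, can also be used for the generic half of the first question, but it does not apply to random sets. Weakly $1$-random sets appear in the pigeonhole basis theorems of Monin and Patey~\cite{MP-generic}, there as the sets in which solutions are to be found. We know of no earlier form of Theorem~\ref{T:cone} or Theorem~\ref{T:halves}, although the former resembles the theorem that definable automorphisms of $\mathcal{P}(\omega)/\mathrm{fin}$ are trivial (see Veli\v{c}kovi\'c~\cite{Velickovic}). The techniques we borrow are credited where they are used.

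Section~\ref{S:def} contains the definitions and a few standard facts. Section~\ref{S:pairs} treats the halves of a weakly $1$-random set by forcing. In Section~\ref{S:cones} we classify the sets above a weakly $1$-random set, using a test from the analysis of Boolean functions, and obtain joins. Section~\ref{S:halves} deals with arbitrary nonzero degrees and ends with two questions.

\section{Definitions}\label{S:def}

Our background reference for computability and randomness is Downey and Hirschfeldt~\cite{DH}. Sets are identified with elements of $2^\omega$, their values are added modulo $2$, and $\mu$ denotes the fair-coin measure. ``Almost all'', applied to a countable set, means all but finitely many.

A \emph{bit} is a pair $x = (n,i) \in \omega \times 2$. Its \emph{position} is $n$, and its \emph{opposite} is $\bar{x} = (n,1-i)$. For a set $A$ and a bit $x$ we write
\[
\gr{A} = \{(n,A(n)) : n \in \omega\}, \qquad [x] = \{C \in 2^\omega : x \in \gr{C}\}.
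\]
A set of triples $\seq{n,i,l} \in \omega \times 2 \times \omega$ \emph{lists} the bit $(n,i)$ if it contains $\seq{n,i,l}$ for some $l$. It is a \emph{partial oracle} for $A$ if it lists only bits in $\gr{A}$.

\begin{definition}[\cite{DI}]
We write $B \leq_\ii A$ if there is a Turing functional $\Phi$ such that, whenever $O$ is a partial oracle for $A$ listing infinitely many bits, $\Phi^O$ has infinite domain and agrees with $B$ on it. We write $B \leq_\nii A$ if this holds with $\Phi$ allowed to depend on $O$.
\end{definition}

Unless $\leq_\nii$ is mentioned, degrees, joins and maximal pairs refer to $\leq_\ii$. It is convenient to replace functionals by enumeration operators, as can also be done for generic reducibility \cite[Proposition 3.10]{Igusa}. All of our enumeration operators output sets of bits.

\begin{observation}\label{O:enum}
$B \leq_\ii A$ if and only if there is an enumeration operator $\Gamma$ such that $\Gamma(\gr{A}) \subseteq \gr{B}$ and $\Gamma(Y)$ is infinite for every infinite $Y \subseteq \gr{A}$.
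\end{observation}

\begin{proof}
Given $\Gamma$, apply it to the bits listed by the oracle. Given $\Phi$, put $(m,j)$ into $\Gamma(Y)$ if $\Phi^\tau(m) = j$ for some finite string $\tau$ listing only bits in $Y$. If $Y \subseteq \gr{A}$, any such $\tau$ extends to a partial oracle for $A$ listing infinitely many bits, so $j = B(m)$. If $Y$ is also infinite, then $\Gamma(Y)$ contains the infinite graph of $\Phi^O$, where $O$ lists exactly $Y$.
\end{proof}

A set $B$ is \emph{bi-immune} relative to $H$ if $\gr{B}$ has no infinite $H$-c.e.\ subset. This property passes from $B$ to any $A \geq_\ii B$. The sets that are not bi-immune make up the least degree.

\begin{definition}
A set is \emph{weakly $1$-random} if it belongs to no $\Pi^0_1$ class of measure $0$.
\end{definition}

All $1$-random sets and all weakly $1$-generic sets are weakly $1$-random, and all weakly $1$-random sets are bi-immune. These statements relativize. We also use three standard facts without further comment. By compactness, a projection of a $\Pi^0_1$ subclass of a finite power of $2^\omega$ is a $\Pi^0_1$ class, uniformly. For a $\Pi^0_1$ class $P$ and a rational $q$, the relation $\mu(P) < q$ is uniformly c.e. And by the zero-one law, a class of positive measure that is closed under finite changes has measure $1$.

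\section{Maximal pairs of weakly random sets}\label{S:pairs}

Our first theorem is no harder to prove for several sets than for two.

\begin{theorem}\label{T:pairs}
Suppose $B_0 \oplus \cdots \oplus B_{m-1}$ is weakly $1$-random, and let $A_0,\ldots,A_{\ell-1}$ be any partition of $\omega$ with $\ell < 2^m$. Then there is an infinite subset $H$ of some $A_i$ such that some $B_j$ is bi-immune relative to $H$.
\end{theorem}

\noindent The bound on $\ell$ is sharp, as one sees by partitioning the numbers $n$ according to the value of $(B_0(n),\ldots,B_{m-1}(n))$.

\begin{corollary}\label{C:pairs}
If $B_0 \oplus B_1$ is weakly $1$-random, then $B_0$ and $B_1$ form a maximal pair for $\leq_\nii$, and hence for $\leq_\ii$. This applies to all mutually $1$-random and all mutually $1$-generic pairs.
\end{corollary}

\begin{proof}
Given $A$, apply the theorem to $A$ and its complement. The resulting $H$ computes a partial oracle for $A$ listing infinitely many bits, so $B_j \nleq_\nii A$ for some $j$.

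For the last sentence, it is enough to assume that $B_0$ is weakly $1$-random and that $B_1$ is weakly $1$-random relative to $B_0$. Let $P$ be a $\Pi^0_1$ class containing $B_0 \oplus B_1$. Its section at $B_0$ has measure at least some rational $q > 0$. The sets at which the section has measure at least $q$ form a $\Pi^0_1$ class containing $B_0$, which therefore has positive measure. By Fubini's theorem, $\mu(P) > 0$.
\end{proof}

The theorem rests on two lemmas, which together make a non-uniform reduction uniform modulo a suitable ideal. Call a class \emph{hereditary} if it is nonempty and closed under subsets.

\begin{lemma}\label{L:ideal}
There is a proper ideal $\I$ on $\omega$, containing the finite sets, with the following properties.
\begin{enumerate}
\item Every member of $\I$ lies in a hereditary $\Pi^0_1$ class contained in $\I$.
\item For each hereditary $\Pi^0_1$ class $\CC \nsubseteq \I$, there are $k \geq 1$ and a nonempty $\Pi^0_1$ class $\TT$ of $k$-tuples such that every $(X_0,\ldots,X_{k-1}) \in \TT$ satisfies
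\[
X_0,\ldots,X_{k-1} \in \CC \setminus \I \quad\text{and}\quad \omega \setminus (X_0 \cup \cdots \cup X_{k-1}) \in \I.
\]
\end{enumerate}
\end{lemma}

Fix such an $\I$, and call a class \emph{large} if it is hereditary, $\Pi^0_1$, and not contained in $\I$. If $\CC$ is large, then every $Y \notin \I$ has a subset in $\CC \setminus \I$, namely one of the sets $Y \cap X_r$ for a tuple as in (2). It follows that a finite intersection of large classes is large.

\begin{lemma}\label{L:uniformize}
Let $S$ and $B$ be sets such that $B$ is not bi-immune relative to any infinite subset of $S$. Then there are a large class $\CC$ and an enumeration operator $\Gamma$ such that:
\begin{enumerate}
\item $\Gamma(X)$ is infinite for every $X \notin \I$;
\item $\Gamma(X \cap S) \subseteq \gr{B}$ for every $X \in \CC \setminus \I$.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{T:pairs}]
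Suppose the conclusion fails. For $i < \ell$ and $j < m$, apply Lemma~\ref{L:uniformize} to $A_i$ and $B_j$ to get $\CC_{i,j}$ and $\Gamma_{i,j}$. Let $k$ and $\TT$ be given by Lemma~\ref{L:ideal} for the large class $\bigcap_{i,j} \CC_{i,j}$. Let $P$ consist of all $C_0 \oplus \cdots \oplus C_{m-1}$ for which there are a tuple $(X_0,\ldots,X_{k-1}) \in \TT$ and a partition $Z_0,\ldots,Z_{\ell-1}$ of $\omega$, with empty parts allowed, such that
\[
\Gamma_{i,j}(X_r \cap Z_i) \subseteq \gr{C_j} \qquad \text{for all } i < \ell,\ j < m,\ r < k.
\]
Then $P$ is a $\Pi^0_1$ class. It contains $B_0 \oplus \cdots \oplus B_{m-1}$, as witnessed by $Z_i = A_i$ and any member of $\TT$. So $\mu(P) > 0$, and the closure of $P$ under finite changes has measure $1$.

Complementing some of the $m$ components preserves measure. Hence there are sets $C_0,\ldots,C_{m-1}$ and, for each $u \in \{0,1\}^m$, a member $C^u_0 \oplus \cdots \oplus C^u_{m-1}$ of $P$, such that $C^u_j(n) = C_j(n) + u(j)$ for all $j$ and almost all $n$. Choose witnesses $X^u_r$ and $Z^u_i$ for each of these members.

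Let $\mathcal{U}$ be an ultrafilter disjoint from $\I$. For each $u$, the sets $X^u_r \cap Z^u_i$ cover $\omega$ up to a member of $\I$, so one of them, say $Y^u = X^u_{r(u)} \cap Z^u_{i(u)}$, is in $\mathcal{U}$. Since $\ell < 2^m$, there are $u \neq v$ with $i(u) = i(v) = i$. Choose $j$ with $u(j) \neq v(j)$. Then
\[
\Gamma_{i,j}(Y^u \cap Y^v) \subseteq \gr{C^u_j} \cap \gr{C^v_j},
\]
and the right side is finite. As $Y^u \cap Y^v \notin \I$, this contradicts Lemma~\ref{L:uniformize}(1).
\end{proof}

It remains to prove the lemmas. The ideal is a dual form of the minimal largeness classes of Monin and Patey~\cite{MP-hyp}. Mathias forcing with a class of reservoirs goes back to Liu~\cite{Liu-WKL}, and our conditions are a $\Pi^0_1$ analogue of those used by Greenberg, Harrison-Trainor, Patey, and Turetsky \cite[Section 3.3]{GHPT}.

\begin{proof}[Proof of Lemma~\ref{L:ideal}]
List the hereditary $\Pi^0_1$ classes as $\CC_0,\CC_1,\ldots$, and let $\DD_0$ be the class of sets with at most one element. Put $\DD_{e+1} = \DD_e \cup \CC_e$ if $\omega$ is not a finite union of members of this class, and $\DD_{e+1} = \DD_e$ otherwise. Let $\DD_{e,p}$ be the class of unions of $p$ members of $\DD_e$, which is hereditary and $\Pi^0_1$. Then $\I = \bigcup_{e,p} \DD_{e,p}$ is a proper ideal that contains the finite sets and satisfies~(1).

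If $\CC = \CC_e \nsubseteq \I$, then $\omega$ is a finite union of members of $\DD_e \cup \CC$. So there is a least $k$ such that some $k$ members of $\CC$ cover $\omega$ up to a member of $\I$, and $k \geq 1$ since $\I$ is proper. Fix such a cover, and fix $d$ and $p$ such that its remainder is in $\DD_{d,p}$. Let $\TT$ consist of all $k$-tuples from $\CC$ whose union has complement in $\DD_{d,p}$. This is a nonempty $\Pi^0_1$ class. No entry of a tuple in $\TT$ is in $\I$, since dropping that entry would contradict the minimality of $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:uniformize}]
First suppose $S \in \I$, and take a hereditary $\Pi^0_1$ class $\DD$ with $S \in \DD \subseteq \I$. A set is outside $\DD$ exactly when one of its finite subsets is. So there is an enumeration operator that outputs every bit on inputs outside $\DD$, and nothing on inputs in $\DD$. This operator works with $\CC = 2^\omega$.

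Now suppose $S \notin \I$, and assume that no $\CC$ and $\Gamma$ satisfy both (1) and (2). We build an infinite $H \subseteq S$ relative to which $B$ is bi-immune. We identify a binary string $\sigma$ with $\{n : \sigma(n) = 1\}$, and regard the $e$th $H$-c.e.\ set $W^H_e$ as a set of bits.

A \emph{condition} is a pair $(\sigma,\CC)$, where $\sigma \subseteq S$ and $\CC$ is a large class of subsets of $[|\sigma|,\infty)$. A set $H \subseteq S$ \emph{satisfies} it if $\sigma \prec H$ and $H \setminus \sigma \in \CC$. An \emph{extension} of it is a condition whose string extends $\sigma$ and which is satisfied only by sets satisfying $(\sigma,\CC)$.

Suppose $X \in \CC \setminus \I$, and $\tau \succeq \sigma$ has $\tau \setminus \sigma \subseteq X \cap S$. Then
\[
\CC_\tau = \{Y \subseteq [|\tau|,\infty) : (\tau \setminus \sigma) \cup Y \in \CC\}
\]
is large, since it contains $X \cap [|\tau|,\infty)$. So $(\tau,\CC_\tau)$ extends $(\sigma,\CC)$. As $S$ has a subset in $\CC \setminus \I$, every condition has an extension whose string contains a new element.

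\medskip
\noindent \emph{Construction.} Start with $(\emptyset,2^\omega)$. At stage $e$, given $(\sigma,\CC)$, define an enumeration operator by
\[
\Gamma(X) = \bigcup \{W^\tau_e : \tau \succeq \sigma,\ \tau \setminus \sigma \subseteq X\}.
\]
By assumption, (1) or (2) fails for $\CC$ and $\Gamma$.

\medskip
\noindent \emph{Case 1: $D = \Gamma(X)$ is finite for some $X \notin \I$.} Then $\CC' = \{Y : \Gamma(Y) \subseteq D\}$ is large, and we pass to $(\sigma,\CC \cap \CC')$. Any $H$ satisfying this condition has $W^H_e \subseteq \Gamma(H \setminus \sigma) \subseteq D$.

\medskip
\noindent \emph{Case 2: otherwise.} Then there are $X \in \CC \setminus \I$ and $\tau \succeq \sigma$ with $\tau \setminus \sigma \subseteq X \cap S$ and $W^\tau_e \nsubseteq \gr{B}$. We pass to $(\tau,\CC_\tau)$.

\medskip
\noindent In either case, end the stage by extending once more to add an element to the string.

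\medskip
\noindent \emph{Verification.} The union $H$ of the strings is an infinite subset of $S$. Each of our conditions is satisfied by every later string, viewed as a finite set. The sets satisfying a condition form a closed class, so $H$ satisfies them all. Thus each $W^H_e$ is finite or not contained in $\gr{B}$, contrary to the hypothesis on $S$ and $B$.
\end{proof}

\section{Upper cones and joins}\label{S:cones}

For the uniform reducibility we can say much more. A set lies above a weakly $1$-random set only if each of its bits is a copy of a known bit of that set, possibly flipped.

\begin{theorem}\label{T:cone}
Let $B$ be weakly $1$-random. For any set $A$, we have $B \leq_\ii A$ if and only if there are a computable finite-to-one $f : \omega \to \omega$ and a computable $c : \omega \to 2$ such that $A = B \circ f + c$.
\end{theorem}

\noindent The ``if'' direction holds for every $B$: send each bit $(n,i)$ to $(f(n), i + c(n))$. For the converse, we attach to each bit $x$ a class $P_x$ of candidates for $B$ that the reduction regards as compatible with $x$. We then show that for almost every $x \in \gr{A}$, the class $P_x$ is close in measure to $[b]$ for a single bit $b$ of $B$.

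To recognize such classes, we combine the linearity test of Blum, Luby, and Rubinfeld~\cite{BLR}, as analyzed in~\cite{BCHKS}, with the not-all-equal test studied by Kalai~\cite{Kalai}. This combination is a standard test for dependence on one coordinate \cite[Section 7.1]{ODonnell}. We prove the one-sided form that we need.

Fix $B$. For $C \in 2^\omega$, let $u_m(C)$ be $1$ if $C(m) = B(m)$ and $-1$ otherwise. Define probability measures $\nu_0$ and $\nu_1$ on triples $(C_0,C_1,C_2)$ of sets by choosing the vectors $(u_m(C_0),u_m(C_1),u_m(C_2))$ independently for different $m$, as follows:
\begin{itemize}
\item for $\nu_0$, uniformly among the four vectors whose entries have product $-1$;
\item for $\nu_1$, uniformly among the six nonconstant vectors.
\end{itemize}
Under both measures each $C_i$ has distribution $\mu$. The vector $(1,1,1)$ is never chosen, so almost surely
\begin{equation}\label{E:empty}
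\gr{B} \cap \gr{C_0} \cap \gr{C_1} \cap \gr{C_2} = \emptyset.
\end{equation}
Put $\nu = (\nu_0 + \nu_1)/2$, $\eps = 10^{-4}$, and $\delta = 10^{-3}$. Say that a measurable $E \subseteq 2^\omega$ \emph{passes the test} if $\nu(E^3) \leq 4\eps$, where $E^3 = E \times E \times E$.

\begin{lemma}\label{L:classes}
If $B$ is weakly $1$-random and $B \leq_\ii A$, then there are uniformly $\Pi^0_1$ classes $P_x$, indexed by bits, such that:
\begin{enumerate}
\item $\mu(P_x \cup P_{\bar{x}}) > 1 - \eps$ for every $x$;
\item $P_x$ passes the test for almost all $x \in \gr{A}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{L:test}
Suppose $E$ passes the test. Then:
\begin{enumerate}
\item $\mu(E) \leq 1/2 + 8\eps$;
\item if $\mu(E) \geq 1/2 - \delta$, then $\mu(E \mathbin{\triangle} [b]) \leq 7\delta$ for some $b \in \gr{B}$.
\end{enumerate}
\end{lemma}

Again we derive the theorem before proving the lemmas.

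\begin{proof}[Proof of Theorem~\ref{T:cone}]
Suppose $B \leq_\ii A$, and note that $A$ is bi-immune because $B$ is. Take the classes $P_x$ of Lemma~\ref{L:classes}. For almost all $x \notin \gr{A}$, the class $P_{\bar{x}}$ passes the test, and so
\[
\mu(P_x) > 1 - \eps - (1/2 + 8\eps) > 1/2 - \delta.
\]
Thus the c.e.\ set $\{x : \mu(P_x) < 1/2 - \delta\}$ is almost contained in $\gr{A}$, and must be finite.

Write $x \to b$ if $\mu(P_x \setminus [b]) < 1/100$. This is a c.e.\ relation between bits. By the previous paragraph and Lemma~\ref{L:test}(2), there is an $N$ such that for all $n \geq N$:
\begin{itemize}
\item both $P_{(n,0)}$ and $P_{(n,1)}$ have measure at least $1/2 - \delta$;
\item $(n,A(n)) \to b_n$ for some $b_n \in \gr{B}$.
\end{itemize}
Given $n \geq N$, search for an $i < 2$ and a bit $b = (m,j)$ with $(n,i) \to b$. For the first ones found, put $f(n) = m$ and $c(n) = i + j$.

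\medskip
\noindent \emph{Case 1: $i = A(n)$.} Then $\mu([b] \cap [b_n]) > 1/2 - \delta - 2/100 > 1/4$, which forces $b = b_n$. So $j = B(m)$.

\medskip
\noindent \emph{Case 2: $i \neq A(n)$.} Then $\mu([b] \cup [b_n]) > 1 - \eps - 2/100 > 3/4$, which forces $b = \bar{b}_n$. So $j \neq B(m)$.

\medskip
In both cases $A(n) = B(f(n)) + c(n)$. For $n < N$, put $f(n) = 0$ and $c(n) = A(n) + B(0)$. Finally, $f$ is finite-to-one, since otherwise $A + c$ would be constant on an infinite computable set, and $A$ would not be bi-immune.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:classes}]
Let $\Gamma$ witness $B \leq_\ii A$ as in Observation~\ref{O:enum}. For $k \in \omega$, consider the $\Pi^0_1$ class
\[
M_k = \{(C,Z) : \Gamma(\gr{Z}) \subseteq \gr{C} \cup (k \times 2)\},
\]
and let $\pi$ denote projection to the first coordinate. Since $(B,A) \in M_0$, the $\Pi^0_1$ class $\pi(M_0)$ has positive measure. The increasing union $\bigcup_k \pi(M_k)$ is closed under finite changes, so we may fix $k$ with $\mu(\pi(M_k)) > 1 - \eps$.

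Call a $\Pi^0_1$ class $R \subseteq M_k$ \emph{ample} if $\mu(\pi(R)) > 1 - \eps$, and let
\[
P_x(R) = \pi(\{(C,Z) \in R : x \in \gr{Z}\}).
\]
For each ample $R$, the classes $P_x(R)$ are uniformly $\Pi^0_1$ and satisfy (1). Assume for a contradiction that they fail (2) for every ample $R$.

\medskip
\noindent \emph{Construction.} Let $R_0 = M_k$. Given an ample $R_s$, choose $x_s \in \gr{A}$, different from $x_0,\ldots,x_{s-1}$, such that $E_s = P_{x_s}(R_s)$ does not pass the test. As $E_s$ is closed, there is a clopen $U_s \supseteq E_s$ with
\[
\mu(U_s \setminus E_s) < \mu(\pi(R_s)) - (1 - \eps).
\]
Put
\[
R_{s+1} = \{(C,Z) \in R_s : C \notin U_s \text{ or } x_s \in \gr{Z}\}.
\]
Then $\pi(R_{s+1}) = \pi(R_s) \setminus (U_s \setminus E_s)$, so $R_{s+1}$ is ample.

\medskip
\noindent \emph{Verification.} Let $R = \bigcap_s R_s$. By compactness $\pi(R) = \bigcap_s \pi(R_s)$, which has measure at least $1 - \eps$. Hence $\nu(\pi(R)^3) \geq 1 - 3\eps$. On the other hand, $\nu(U_s^3) > 4\eps$ for every $s$, so the triples lying in infinitely many $U_s^3$ form a class of $\nu$-measure at least $4\eps$. Therefore some triple $(C_0,C_1,C_2)$ satisfying \eqref{E:empty} lies in $\pi(R)^3$ and in infinitely many $U_s^3$.

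Choose $Z_i$ with $(C_i,Z_i) \in R$, and let $Y = \gr{A} \cap \gr{Z_0} \cap \gr{Z_1} \cap \gr{Z_2}$. Then $x_s \in Y$ whenever the triple lies in $U_s^3$, so $Y$ is infinite. But $\Gamma(Y)$ is contained in $\gr{B}$ and in each $\gr{C_i} \cup (k \times 2)$. By \eqref{E:empty} it is contained in $k \times 2$, contrary to the choice of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:test}]
Let $\alpha = \mu(E)$, and note that $\nu_0(E^3)$ and $\nu_1(E^3)$ are both at most $8\eps < \delta$.

\medskip
\noindent \emph{Part 1.} Under $\nu_0$ the sets $C_0,C_1,C_2$ are pairwise independent. Thus
\[
\nu_0(E^3) \geq \nu_0(C_0 \in E,\ C_1 \in E) - \nu_0(C_0 \in E,\ C_2 \notin E) = \alpha(2\alpha - 1).
\]
If $\alpha \geq 1/2$, the right side is at least $\alpha - 1/2$.

\medskip
\noindent \emph{Part 2.} For nonempty finite $S \subseteq \omega$, let
\[
\psi_S = (-1)^{|S|+1} \prod_{m \in S} u_m, \qquad a_S = \int_E \psi_S \, d\mu.
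\]
The $\psi_S$ and the constant $1$ form an orthonormal basis of $L^2(\mu)$. So the characteristic function of $E$ is $\alpha + \sum_S a_S \psi_S$, and $\sum_S a_S^2 = \alpha - \alpha^2 \leq 1/4$.

The form $\int g_0(C_0) g_1(C_1) g_2(C_2) \, d\nu_0$ is bounded on $L^2(\mu)^3$, by pairwise independence and the Cauchy--Schwarz inequality. Under $\nu_0$ we have $u_m(C_2) = -u_m(C_0)u_m(C_1)$. Hence the form vanishes on a triple of basis functions unless all three are the same, and it takes the value $-1$ on $(\psi_S,\psi_S,\psi_S)$. It follows that
\[
\sum_S a_S^3 = \alpha^3 - \nu_0(E^3) \geq \Bigl(\frac12 - \delta\Bigr)^3 - \delta \geq \frac18 - \frac{7\delta}{4}.
\]
In particular some coefficient is positive, so there is a largest one, $a_S$. Since the squares sum to at most $1/4$, we get $a_S \geq 1/2 - 7\delta$. Let $K = \{C : \psi_S(C) = 1\}$. Then $\mu(K) = 1/2$ and $a_S = \mu(E \cap K) - \mu(E \setminus K)$, so
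\[
\mu(E \mathbin{\triangle} K) = 1/2 - a_S \leq 7\delta.
\]
Consequently $\nu_1(K^3) \leq \nu_1(E^3) + 21\delta < 22\delta < 1/9$.

Under $\nu_1$, each of $u_m(C_0),u_m(C_1),u_m(C_2)$ has mean $0$, the product of any two has mean $-1/3$, and the product of all three has mean $0$. Expanding $\prod_{i<3} (1 + \psi_S(C_i))/2$ gives
\[
\nu_1(K^3) = \frac{1 + 3(-1/3)^{|S|}}{8}.
\]
This is at least $1/9$ when $|S| \geq 2$. So $S = \{m\}$ for some $m$, and $K = [(m,B(m))]$.
\end{proof}

The theorem gives at once an exact criterion for two weakly $1$-random sets to form a maximal pair, with no assumption of independence.

\begin{corollary}
Let $B_0$ be weakly $1$-random.
\begin{enumerate}
\item If $B_1$ is bi-immune relative to $B_0$, then $B_0$ and $B_1$ form a maximal pair.
\item If $B_1$ is weakly $1$-random, then $B_0$ and $B_1$ have a common upper bound if and only if $B_0 \circ f_0 + B_1 \circ f_1$ is computable for some computable finite-to-one $f_0$ and $f_1$.
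\end{enumerate}
\end{corollary}

\begin{proof}
For (1), a common upper bound would be both computable from $B_0$ and bi-immune relative to $B_0$. For (2), a common upper bound is the same thing as a set of both forms $B_0 \circ f_0 + c_0$ and $B_1 \circ f_1 + c_1$.
\end{proof}

We turn to the structure of the cone. For each infinite c.e.\ set $W$, fix a computable bijection $p_W : \omega \to W$, and write $B_W = B \circ p_W$. The map $B \mapsto B_W$ is computable and preserves measure, so it preserves weak $1$-randomness relative to any oracle.

\begin{theorem}\label{T:lattice}
Let $B$ be weakly $1$-random, and let $V$ and $W$ range over infinite c.e.\ sets.
\begin{enumerate}
\item The degrees above that of $B$ are exactly the degrees of the sets $B_W$.
\item $B_V \leq_\ii B_W$ if and only if $W \setminus V$ is finite.
\item If $V \cap W$ is infinite, then $B_{V \cap W}$ is the join of $B_V$ and $B_W$. Otherwise, $B_V$ and $B_W$ form a maximal pair.
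\end{enumerate}
\end{theorem}

\begin{proof}
For (1), each $B_W$ is above $B$. Conversely, let $A = B \circ f + c$ as in Theorem~\ref{T:cone}, and let $W$ be the range of $f$. Let $g(k)$ be the least $n$ with $f(n) = p_W(k)$. Then $A = B_W \circ (p_W^{-1} \circ f) + c$ and $B_W = A \circ g + c \circ g$, so $A \equiv_\ii B_W$.

For (2), if $W \setminus V$ is finite, then $p_V^{-1} \circ p_W$ is injective and defined at almost all $n$, and it converts bits of $B_W$ into bits of $B_V$. Conversely, suppose $B_V \leq_\ii B_W$. Theorem~\ref{T:cone}, applied to $B_V$, gives computable $f$ and $c$ such that $B$ belongs to the $\Pi^0_1$ class
\[
\{C : C(p_W(n)) = C(p_V(f(n))) + c(n) \text{ for all } n\}.
\]
For $C$ in this class, the values of $C$ on $V$ determine those on $W \setminus V$. If $W \setminus V$ were infinite, the class would be null by Fubini's theorem.

For (3), any common upper bound of $B_V$ and $B_W$ is above $B$. So by (1) and (2), the degrees of the common upper bounds are exactly those of the sets $B_U$ with $U$ an infinite c.e.\ set almost contained in $V \cap W$.
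\end{proof}

Taking $V$ and $W$ to be unions of residue classes modulo $3$ answers Schweber's question, with sets of the form suggested at the end of~\cite{DI}.

\begin{corollary}
If $X_0 \oplus X_1 \oplus X_2$ is weakly $1$-random, then $X_0 \oplus X_2$ and $X_1 \oplus X_2$ are incomparable under $\leq_\ii$, and $X_2$ is their join.
\end{corollary}

\begin{corollary}
The first-order theory of the partial order of infinite-information degrees is undecidable.
\end{corollary}

\begin{proof}
Let $\mathcal{E}^*$ be the partial order of c.e.\ sets modulo finite sets. By work of Herrmann and Harrington (see \cite{Herrmann,HN}), its theory is hereditarily undecidable: no deductively closed subset of it is decidable. For a degree $\mathbf{b}$, let $L_{\mathbf{b}}$ be obtained by reversing the cone above $\mathbf{b}$ and adjoining a least element. By Theorem~\ref{T:lattice}, some $L_{\mathbf{b}}$ is isomorphic to $\mathcal{E}^*$, so the set of sentences true in every $L_{\mathbf{b}}$ is undecidable. This set is many-one reducible to the theory of the degrees.
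\end{proof}

In Theorem~\ref{T:cone}, weak $1$-randomness cannot be relaxed to bi-immunity. Let $G_0 \oplus G_1$ be weakly $1$-random. Then $X = G_0 \cup G_1$ and $Y = G_0 \cap G_1$ are bi-immune, hence so is $X \oplus Y$, and $X \setminus Y$ is infinite. Each of the continuum many sets $A$ with $Y \subseteq A \subseteq X$ is above $X \oplus Y$, via the map sending $(n,1)$ to $(2n,1)$ and $(n,0)$ to $(2n+1,0)$.

\section{Halves of maximal pairs}\label{S:halves}

Although the cone above a nonzero degree can be uncountable, it always misses the cone above a typical set.

\begin{theorem}\label{T:halves}
If $B$ is bi-immune and $C$ is weakly $1$-random relative to $B$, then $B$ and $C$ form a maximal pair. Thus a degree is half of a maximal pair if and only if it is nonzero, and in that case its partners form a comeager class of measure $1$.
\end{theorem}

Beyond the results of the previous section, we need only one lemma.

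\begin{lemma}\label{L:null}
If $B$ is bi-immune and $B \leq_\ii A$, then $A$ is not weakly $1$-random relative to $B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:halves}]
By Theorem~\ref{T:lattice}, a common upper bound of $B$ and $C$ would be equivalent to $C_W$ for some infinite c.e.\ set $W$. But $C_W$ is weakly $1$-random relative to $B$, so $B \nleq_\ii C_W$ by the lemma. For the second sentence, the sets that are weakly $1$-random relative to $B$ form a comeager class of measure $1$, and the zero degree is below every degree.
\end{proof}

The proof of the lemma follows the plan of \cite[Lemma 5.4]{DI}, where bits are added to a partial oracle without allowing anything new to be deduced. We replace deduction along ordinals by deduction with probability $1$, which is controlled by the usual majority vote argument.

\begin{proof}[Proof of Lemma~\ref{L:null}]
Let $\Gamma$ witness $B \leq_\ii A$, and suppose $A$ is weakly $1$-random relative to $B$. The classes
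\[
Q_k = \{Z : \Gamma(\gr{Z} \setminus (k \times 2)) \subseteq \gr{B}\}
\]
are $\Pi^0_1$ relative to $B$ and contain $A$, so they have positive measure. They increase with $k$, and their union is closed under finite changes. So $\mu(Q_k) > 1/2$ for some $k$. The operator $Y \mapsto \Gamma(Y \setminus (k \times 2))$ also witnesses $B \leq_\ii A$, so we may assume that $Q = Q_0$ has measure greater than $1/2$.

For finite $F \subseteq \gr{A}$, let $\mu_F$ be $\mu$ conditioned on $\{Z : F \subseteq \gr{Z}\}$. Put
\[
O_b = \{Z : b \in \Gamma(\gr{Z})\}, \qquad D_F = \{b : \mu_F(O_b) = 1\},
\]
and note that $\Gamma(F) \subseteq D_F$. Call $F$ \emph{good} if $\mu_F(Q) > 1/2$. We claim that if $F$ is good, then $D_F$ is finite, and for almost all $x \in \gr{A}$ the set $F \cup \{x\}$ is good and $D_{F \cup \{x\}} \subseteq D_F$.

Choose a rational $q$ with $1 - \mu_F(Q) < q < 1/2$, and let $W = \{b : \mu_F(O_b) > q\}$. This set is c.e. If $b \in W$, then $O_b$ meets $Q$, so $b \in \gr{B}$. As $B$ is bi-immune, $W$ is finite. It contains $D_F$. It also contains $D_{F \cup \{x\}}$ for every $x \in \gr{A}$, since $\mu_F \geq \frac12 \mu_{F \cup \{x\}}$.

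For any measurable $E$, we have $\mu_{F \cup \{x\}}(E) \to \mu_F(E)$ as the position of $x$ tends to infinity. Indeed, this is clear for clopen $E$, and it follows in general by approximation, using the same inequality. Applying this to $Q$, and to the finitely many $O_b$ with $b \in W \setminus D_F$, proves the claim.

Since $\emptyset$ is good, the claim gives good sets $\emptyset = F_0 \subsetneq F_1 \subsetneq \cdots$ with $D_{F_s} \subseteq D_\emptyset$ for all $s$. Their union $Y$ is an infinite subset of $\gr{A}$, and $\Gamma(Y) = \bigcup_s \Gamma(F_s)$ is contained in the finite set $D_\emptyset$. This contradicts the choice of $\Gamma$.
\end{proof}

Unlike Corollary~\ref{C:pairs}, the first sentence of Theorem~\ref{T:halves} depends on uniformity.

\begin{proposition}\label{P:nonuniform}
There is a bi-immune set $B$ such that $B \leq_\nii A$ for every $1$-random $A$.
\end{proposition}

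\begin{proof}
Let $h(n)$ be the least stage $s \geq n$ by which the enumeration of $\emptyset'$ has settled below $n$. Let $V$ be the set of (codes of) finite partial functions $F$ from $\omega$ to $2$, viewed as sets of bits, all of whose positions are at most $h(|F|)$. Then $V$ is c.e., and for each $n$ it has finitely many, but at least $2^n$, members of size $n$.

For each $e$, let $F_e$ be the first member of size greater than $e$ to appear in $W_e \cap V$, if there is one. Let $J$ be the result of removing every $F_e$ from $V$. Then $J$ is infinite, is computable from $\emptyset'$, and has no infinite c.e.\ subset. So each infinite $W_e$ has infinitely many elements outside $J$. Choose $a_e,b_e \in W_e \setminus J$ for each such $e$, with all of these numbers distinct, and let $B$ consist of $J$ and the numbers $a_e$. Then $B$ is bi-immune.

Let $A$ be $1$-random. The classes $\{Z : F_e \subseteq \gr{Z}\}$ form a Solovay test, so $F_e \subseteq \gr{A}$ for only finitely many $e$. Let $O$ be a partial oracle for $A$ listing an infinite set $Y$. If infinitely many members of $V$ are subsets of $Y$, then $O$ can enumerate them, and almost all of them are in $J$. If not, then for almost all $n$, one of the first $n$ distinct bits listed by $O$ has position greater than $h(n)$. In that case $O$ computes $\emptyset'$, and hence $J$. Either way, $O$ enumerates an infinite subset of $B$.
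\end{proof}

So almost every set is above this $B$ under $\leq_\nii$, and yet forms a maximal pair with it under $\leq_\ii$. The proposition rules out random partners in the non-uniform setting, but not generic ones, and we have not been able to decide the following.

\begin{question}
Is every bi-immune set half of a maximal pair for $\leq_\nii$? Does every sufficiently generic set serve as the other half?
\end{question}

Every infinite c.e.\ set splits into two infinite c.e.\ sets, so by Theorem~\ref{T:lattice} no degree above a weakly $1$-random set is maximal. This leaves the general case.

\begin{question}
Is there a maximal infinite-information degree?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan. Linearity testing in characteristic two. \emph{IEEE Trans. Inform. Theory} \textbf{42} (1996), 1781--1795.

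\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} \textbf{47} (1993), 549--595.

\bibitem{CGP} J. Cervelle, W. Gaudelier, and L. Levy Patey. Cross-constraint basis theorems and products of partitions. arXiv:2407.02206.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{DI} D. D. Dzhafarov and G. Igusa. Notions of robust information coding. \emph{Computability} \textbf{6}(2) (2017). Statement numbers refer to arXiv:1406.2982.

\bibitem{DPSW} D. D. Dzhafarov, L. Patey, R. Solomon, and L. B. Westrick. Ramsey's theorem for singletons and strong computable reducibility. \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 1343--1355.

\bibitem{GHPT} N. Greenberg, M. Harrison-Trainor, L. Patey, and D. Turetsky. Computing sets from all infinite subsets. arXiv:2011.03386.

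\bibitem{HN} L. Harrington and A. Nies. Coding in the partial order of enumerable sets. \emph{Adv. Math.} \textbf{133} (1998), 133--162.

\bibitem{Herrmann} E. Herrmann. The undecidability of the elementary theory of the lattice of recursively enumerable sets. In \emph{Frege Conference 1984}, Akademie-Verlag, 1984, 66--72.

\bibitem{Igusa} G. Igusa. Nonexistence of minimal pairs for generic computability. \emph{J. Symbolic Logic} \textbf{78} (2013), 511--522.

\bibitem{Kalai} G. Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Adv. in Appl. Math.} \textbf{29} (2002), 412--426.

\bibitem{Liu-WKL} J. Liu. $\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$. \emph{J. Symbolic Logic} \textbf{77} (2012), 609--620.

\bibitem{Liu-products} L. Liu. Coding power of product of partitions. arXiv:2006.03228.

\bibitem{MP-hyp} B. Monin and L. Patey. The weakness of the pigeonhole principle under hyperarithmetical reductions. arXiv:1905.08425.

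\bibitem{MP-generic} B. Monin and L. Patey. Partition genericity and pigeonhole basis theorems. arXiv:2204.02705.

\bibitem{ODonnell} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Patey} L. Patey. \emph{The reverse mathematics of Ramsey-type theorems}. PhD thesis, 2016. arXiv:1601.04428.

\bibitem{Velickovic} B. Veli\v{c}kovi\'c. Definable automorphisms of $\mathcal{P}(\omega)/\mathrm{fin}$. \emph{Proc. Amer. Math. Soc.} \textbf{96} (1986), 130--135.

\end{thebibliography}

\end{document}
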